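\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\state}{\mathsf{X}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\barM}{\overline{M}}
\newcommand{\barf}{\overline{f}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The ODE Method for Markovian Recursions:\\
Optimal Drift Conditions and the Critical Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the moments of stochastic approximation recursions with a small
gain $\alpha$, driven by a Markov chain on a general state space. Three
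results are proved:
\begin{description}
\item[(i)] Stability of the mean ODE implies $L_p$-stability of every
linear recursion whose coefficients are dominated by a given function, if
and only if one drift condition holds. Where the existing theory under
(DV3) allows at most linear growth of the coefficients, this condition
allows exponential growth.
\item[(ii)] For bounded coefficients, and under a bound on the transition
density, the boundary of the stability region is asymptotically
$\alpha p=\kappa$, where $\kappa$ is the value of a deterministic control
problem. With a non-degenerate disturbance, the steady state has moments up
to order $(\kappa+o(1))/\alpha$ and no further.
\item[(iii)] The drift condition in (i) also gives moment bounds and
geometric coupling for nonlinear recursions.
\end{description}
\end{abstract}

\section{Introduction}

In many algorithms for adaptive filtering, identification and
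reinforcement learning, the estimation error obeys a recursion of the form
\begin{equation}\label{e:lin}
X_t=(I-\alpha M_t)X_{t-1}+W_t,\qquad X_0=\gamma\in\R^k .
\end{equation}
Here $\alpha>0$ is the gain, and the matrices $M_t=m(\Phi_t)$ and the
disturbances $W_t=w(\Phi_t)$ are functions of a Markov chain $\Phi$ with
transition kernel $P$ and invariant probability $\pi$.

The LMS algorithm with regressors $\phi_t$ has $M_t=\phi_t\phi_t^T$.
Temporal difference (TD) learning with features $\phi_t$ and discount
factor $\chi$ has $M_t=\phi_{t-1}(\phi_{t-1}-\chi\phi_t)^T$. In both cases
unbounded data lead to unbounded matrices, and in the second the matrices
are not symmetric.

The solution of \eqref{e:lin} is
\begin{equation}\label{e:sol}
X_t=\Gamma_t\gamma+\sum_{j=1}^t\Gamma_{j,t}W_j,\qquad
\Gamma_{j,t}:=(I-\alpha M_t)\cdots(I-\alpha M_{j+1}),\quad
\Gamma_t:=\Gamma_{0,t},
\end{equation}
so its moments are governed by those of a product of random matrices. The
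ODE method \cite{lju,bormey} compares this product with the flow of
\begin{equation}\label{e:ode}
\tfrac{d}{dt}z_t=-\barM z_t,\qquad \barM:=\pi(m).
\end{equation}

Our starting point is the main theorem of Huang, Kontoyiannis and Meyn
\cite[Theorem~2.2]{hkm}. It concerns a geometrically ergodic chain, a
bounded function $m$, and a matrix $\barM$ with positive eigenvalues. It
states that \eqref{e:lin} is $L_2$-stable on an open set of gains, defined
through a spectral radius, that includes all small $\alpha$. The operator
viewpoint comes from Moustakides \cite{mou}, who treated first and second
moments. Both he and Delyon and Juditsky \cite{deljud}, whose application
is to symmetric matrices, admit unbounded coefficients by perturbing the
transition operator. For LMS see also \cite{glw}.

For general unbounded matrices and general $p$, the strongest results we
know of use the drift condition
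\begin{equation}\tag{DV3}
Pe^{U}\le\exp(U-F+b\ind_C),
\end{equation}
where $U\ge0$, $\inf F>0$, and $C$ is a small set on which $U$ is bounded.
Durmus, Moulines, Naumov, Samsonov and Wai \cite{dmnsw} prove
$L_p$-stability when $F=cU^\delta$ with $\delta>1/2$, and
$\|m\|=O(F^\theta)$ for suitable $\theta<1$. Lauand, Kontoyiannis and Meyn
\cite{lkm} treat nonlinear recursions whose Lipschitz coefficient is
$o(F)$, building on the vanishing-gain theory of Borkar et al.\
\cite{bcdkm}. Some restriction is needed: the examples in
\cite{bcdkm,liwu} have geometrically ergodic noise, a stable ODE, and
divergent moments.

A second line of work asks how the admissible gain depends on $p$. For
bounded coefficients and independent or uniformly ergodic noise, the $p$th
moment is bounded when $\alpha p$ is below a small constant, and examples
show that high moments can diverge \cite{sriyin,tight,dmns}. For fixed
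$\alpha$, renewal theory describes the critical $p$ implicitly, as the zero
of a moment Lyapunov exponent \cite{kes,roi,gsz}. To our knowledge the
critical value of $\alpha p$ has not been identified for general
non-commuting coefficients, even independent ones.

This paper settles the following questions.
\begin{description}
\item[(i)] \emph{How large may the coefficients be?} The ODE method is
valid in $L_p$ for all $m$ with $\|m\|\le L$ exactly when the chain has a
Lyapunov function $V$ with $P(L^pV)\le bV$ (Theorems~\ref{t:main}
and~\ref{t:conv}). Under (DV3) it is enough that $L=O(e^{F/p})$.
\item[(ii)] \emph{How large may the gain be?} When $\alpha p=s$ is held
fixed, \eqref{e:ode} must be replaced by the switched system
\[
\tfrac{d}{dt}z_t=-\bigl[A_t+s^{-1}J(A_t)I\bigr]z_t ,
\]
in which $A_t$ is arbitrary and $J$ is the large deviations rate function
for averages of $M_t$. The critical value of $\alpha p$ is the value of $s$
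at which this system loses stability (Theorem~\ref{t:range}).
\item[(iii)] \emph{What remains true for nonlinear models?} The condition
in (i) still yields moment bounds and coupling to a stationary solution
(Theorem~\ref{t:nonlin}).
\end{description}
The answer to (ii) is asymptotic and is proved for bounded $m$ only. Its
instability half needs a bound on the transition density. Unlike
\cite{dmnsw}, we do not compute explicit constants in the finite-time
bounds.

\section{Linear Theory}

Throughout, $\Phi$ is a $\psi$-irreducible, aperiodic chain on a standard
Borel space $\state$, with invariant probability $\pi$ and natural
filtration $\{\mathcal F_t\}$. Terminology follows \cite{MT}. We write
$\|\cdot\|$ for the Euclidean norm and its operator norm, $\rho(\cdot)$ for
the spectral radius of a matrix, and $\lmin$ for the smallest real part of
an eigenvalue of $\barM$. Constants $K<\infty$ and $c>0$ may change from
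line to line. Unless stated otherwise they do not depend on time, on the
initial condition, or on the gain. A constant $K_T$ may also depend on a
horizon $T$.

\subsection{Some spectral theory}

Geometric ergodicity is expressed by a function $V:\state\to[1,\infty)$,
constants $\beta<1$, $b<\infty$, $t_0\ge1$, a set $C$ and a non-zero
measure $\nu$ such that
\begin{equation}\tag{V4}
PV\le\beta V+b\ind_C,\qquad P^{t_0}(x,\cdot)\ge\nu\quad\text{for }x\in C.
\end{equation}
Then $\pi(V)<\infty$, $\pi(C)>0$ and $P^tV\le KV$. By Jensen's inequality
$V^\theta$ also satisfies (V4) for $0<\theta\le1$. Hence, by
\cite[Theorem~16.0.1]{MT}, for each such $\theta$ there is $\varrho<1$ with
\begin{equation}\label{e:erg}
|P^tg-\pi(g)|\le K\varrho^tV^\theta\qquad\text{whenever }|g|\le V^\theta .
\end{equation}
The space $L_\infty^V$ consists of the measurable functions with
$\|g\|_V:=\sup|g|/V<\infty$.

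Given $p>1$ and $L:\state\to[1,\infty)$, we say that \emph{condition
$D(p,L)$} holds if some solution $V$ of (V4) also satisfies
\begin{equation}\label{e:D}
P(L^pV)\le bV .
\end{equation}
This implies $\pi(L^pV)<\infty$. For bounded $L$ the condition is just
(V4), and for independent samples it is just $\pi(L^p)<\infty$.

We will twice use the following remark. If $C$ is small and $\beta<1$, then
\begin{equation}\label{e:V4alt}
PV\le\beta V+bP\ind_C
\end{equation}
implies (V4). Indeed, $C'=\{x:P(x,C)\ge\delta\}$ is small, and
$PV\le(\beta+b\delta)V+b\ind_{C'}$.

\begin{proposition}\label{t:dv3}
If {\rm(DV3)} holds and $L^p\le Ke^{F}$, then $D(p,L)$ holds with
$V=Pe^U$.
\end{proposition}

\begin{proof}
We have $e^FV\le e^be^U$, and applying $P$ gives \eqref{e:D}. We also have
$V\le e^{-\inf F}e^U+K\ind_C$, and applying $P$ gives \eqref{e:V4alt}.
\end{proof}

For an $\mathcal F_t$-measurable vector or matrix $Y$ and an initial state
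$x$, define the norm
\[
\N_t(Y):=\Bigl(\E_x\bigl[\|Y\|^pV(\Phi_t)\bigr]\big/V(x)\Bigr)^{1/p}.
\]
Write $L_t=L(\Phi_t)$. Under $D(p,L)$, conditioning on $\mathcal F_t$ gives
\begin{equation}\label{e:N}
\N_n(Y)\le K\N_t(Y)\quad(n\ge t),\qquad \N_{t+1}(L_{t+1}Y)\le K\N_t(Y).
\end{equation}
In particular $\N_t(1)\le K$ and $\N_{t+1}(L_{t+1})\le K$. If $\|m\|\le L$,
the numbers $a_n=\sup_x\N_n(\Gamma_n)^p$ are therefore finite, and they are
submultiplicative by the Markov property. Put
\[
\xi(\alpha,p):=\lim_n a_n^{1/n}=\inf_n a_n^{1/n},\qquad
O_p:=\{\alpha>0:\xi(\alpha,p)<1\}.
\]
The number $\xi(\alpha,p)$ is the spectral radius of the operator
$g(z,x)\mapsto\E_x[g((I-\alpha M_1)z,\Phi_1)]$ on functions dominated by
$\|z\|^pV(x)$. The set $O_2$ is the stability region of \cite{hkm}.

\begin{theorem}\label{t:main}
Suppose that $p>1$, that $D(p,L)$ holds, that $\|m\|\le L$, and that
$\lmin>0$.
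\begin{description}
\item[(i)] For each $\lambda\in(0,\lmin)$ there are $\alpha_0>0$ and
$K<\infty$ such that, for all deterministic gains
$\alpha_t\in[0,\alpha_0]$, all $n$ and all $x$,
\[
\E_x\bigl[\|(I-\alpha_nM_n)\cdots(I-\alpha_1M_1)\|^p\,V(\Phi_n)\bigr]
\le Ke^{-p\lambda(\alpha_1+\dots+\alpha_n)}V(x).
\]
\item[(ii)] The set $O_p$ is open and contains $(0,\alpha_0]$, and
$\lim_{\alpha\downarrow0}\alpha^{-1}\log\xi(\alpha,p)=-p\lmin$.
\item[(iii)] Let $\alpha\in O_p$, and suppose that
$P(\|w\|^pV)\le K\widehat V$ for some solution $\widehat V$ of {\rm(V4)}.
When $\Phi$ is stationary, \eqref{e:lin} has a stationary solution
$X^\alpha$, and $\E_\pi\|X_t-X^\alpha_t\|^p\to0$ for every $\gamma$.
Moreover $\E_x\|X_t\|^p\to\E_\pi\|X^\alpha_0\|^p<\infty$ for every $x$ and
$\gamma$. Both limits are approached at a geometric rate.
\end{description}
\end{theorem}

The setting of \cite{hkm} corresponds to $p=2$, constant $L$,
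$\|w\|^2\le KV$ and $\widehat V=V^2$. For $p=2$ and constant gain,
stability can also be obtained from \eqref{e:D} by perturbing an operator
on quadratic forms, as in \cite{mou}. Our proof uses the familiar
comparison with the ODE over blocks \cite{bormey,dmnsw}, but carries it out
in the norms $\N_t$. By \eqref{e:N}, the unbounded factor $L_t$ then acts
like a constant, and no exponential moments are needed.

\begin{lemma}\label{t:approx}
Assume $D(p,L)$ and set $\sigma=\min(\frac12,1-\frac1p)$. Let
$0\le\alpha_t\le\alpha\le1$ and $\tau_n=\alpha_1+\dots+\alpha_n$.
\begin{description}
\item[(i)] If $\|g_t\|\le L$ and $\pi(g_t)=0$ for each $t$, and
$\tau_n\le T$, then
$\N_n\bigl(\sum_{t=1}^n\alpha_tg_t(\Phi_t)\bigr)\le K_T\alpha^\sigma$.
\item[(ii)] If adapted processes satisfy
$e_n=Z_n+\sum_{t=1}^n\alpha_tY_t$ for $n\ge0$, with
$\|Y_t\|\le L_t\|e_{t-1}\|$, then
$\N_n(e_n)\le e^{K\tau_n}\max_{t\le n}\N_t(Z_t)$.
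\end{description}
\end{lemma}

\begin{proof}
(i) Let $Z_n$ denote the sum, and let $\|\cdot\|_p$ be the norm of
$L_p(\Prob_x)$. By \eqref{e:D} and Jensen's inequality,
$\|Pg_t\|\le(bV)^{1/p}$. Hence \eqref{e:erg} gives
$\|P^jg_t\|\le K\varrho^jV^{1/p}$ for $j\ge1$. In particular
$\|\E_xZ_n\|\le K\alpha V(x)^{1/p}$. Now write
\[
Z_n-\E_xZ_n=\sum_{j=1}^nd_j,\qquad d_j=U_j-\E[U_j\mid\mathcal F_{j-1}],\qquad
U_j=\sum_{t=j}^n\alpha_tP^{t-j}g_t(\Phi_j).
\]
The numbers $c_j=\sum_{t=j}^n\alpha_t\varrho^{t-j}$ satisfy
$c_j\le K\alpha$ and $\sum c_j\le KT$. Since
$\|U_j\|\le Kc_j(L_j+V(\Phi_j)^{1/p})$, we have
$\|d_j\|_p\le Kc_jV(x)^{1/p}$. With $r=\min(p,2)$, Burkholder's inequality
gives $\|\sum d_j\|_p\le K(\sum\|d_j\|_p^r)^{1/r}$. As $\sigma=1-1/r$, it
follows that
\[
\|Z_n\|_p\le K_T\alpha^\sigma V(x)^{1/p}.
\]
To insert the weight, use $PV\le\beta V+b$ together with this bound:
\[
\N_n(Z_n)\le\N_n(Z_{n-1})+K\alpha
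\le\beta^{1/p}\N_{n-1}(Z_{n-1})+K_T\alpha^\sigma .
\]
Iterating from $Z_0=0$ proves (i).

(ii) By \eqref{e:N},
$\N_n(e_n)\le\N_n(Z_n)+K\sum_{t=1}^n\alpha_t\N_{t-1}(e_{t-1})$. Apply the
discrete Gronwall inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) In this part $\Gamma_n$ is formed with gains $\alpha_t\le\alpha\le1$.
Let $G_n=\prod_{t\le n}(I-\alpha_t\barM)$ and $e_n=\Gamma_n-G_n$. Then
\[
e_n=-\sum_{t=1}^n\alpha_t(M_t-\barM)G_{t-1}-\sum_{t=1}^n\alpha_tM_te_{t-1}.
\]
For $\tau_n\le T$ we have $\|G_n\|\le K_T$ and
$\|G_n-e^{-\tau_n\barM}\|\le K_T\alpha$. Lemma~\ref{t:approx} therefore
gives
\begin{equation}\label{e:block}
\sup_x\N_n\bigl(\Gamma_n-e^{-\tau_n\barM}\bigr)\le K_T\alpha^\sigma,
\qquad\tau_n\le T .
\end{equation}
Choose $T$ so that
$\sup_{n,x}\N_n(1)\,\|e^{-\tau\barM}\|\le\frac12e^{-\lambda\tau}$ for all
$\tau\ge T$. Then choose $\alpha_0\le1$ with
$K_{T+1}\alpha_0^\sigma\le\frac12e^{-\lambda(T+1)}$. It follows that
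$\N_n(\Gamma_n)\le e^{-\lambda\tau_n}$ if $\tau_n\in[T,T+1]$, and
$\N_n(\Gamma_n)\le K$ if $\tau_n<T$. Any finite sequence of gains splits
into blocks of the first kind followed by at most one of the second. By the
Markov property the bounds for the blocks multiply.

(ii) The product $\Gamma_n$ is a polynomial in $\alpha$, and by
\eqref{e:N} its coefficients have finite norm $\sup_x\N_n$. So each $a_n$
is continuous in $\alpha$, and $O_p$ is open. Part (i) shows that
$(0,\alpha_0]\subset O_p$ and that
$\limsup\alpha^{-1}\log\xi\le-p\lmin$.

For the reverse bound, let
$\mathcal L_\alpha g(x)=\E_x[(I-\alpha M_1)^Tg(\Phi_1)]$ act on
$\mathbb C^k$-valued functions in $L_\infty^{V^{1/p}}$. We have
$\mathcal L_\alpha^ng(x)=\E_x[\Gamma_n^Tg(\Phi_n)]$, so by Jensen's
inequality its spectral radius is at most $\xi(\alpha,p)^{1/p}$. Take
$n=\lceil1/\alpha\rceil$. By \eqref{e:block} and \eqref{e:erg}, as
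$\alpha\downarrow0$ the operator $\mathcal L_\alpha^n$ converges in norm to
$g\mapsto e^{-\barM^T}\pi(g)$. This limit has finite rank and an eigenvalue
of modulus $e^{-\lmin}$. Isolated eigenvalues persist under small
perturbations in norm \cite[\S IV.3]{kato}. Hence
$\liminf\xi(\alpha,p)^{n/p}\ge e^{-\lmin}$, as required.

(iii) Constants may now depend on $\alpha$. There is $r<1$ with
$a_n\le Kr^{pn}$. Conditioning at time $j\ge1$ gives
\begin{equation}\label{e:term}
\E_x\bigl[\|\Gamma_{j,t}W_j\|^pV(\Phi_t)\bigr]
\le Kr^{p(t-j)}\E_x\bigl[\|W_j\|^pV(\Phi_j)\bigr]
\le Kr^{p(t-j)}\widehat V(x).
\end{equation}
For the two-sided stationary chain the same bound holds for all $j\le t$,
with $\pi(\widehat V)$ on the right. Thus
$X^\alpha_t=\sum_{j\le t}\Gamma_{j,t}W_j$ converges, solves the recursion,
and satisfies $\E_\pi[\|X_0^\alpha\|^pV(\Phi_0)]<\infty$. The first limit
follows from $X_t-X_t^\alpha=\Gamma_t(\gamma-X_0^\alpha)$ on conditioning
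at time $0$.

For the second, let $u_n(y)=\E_y\|\sum_{i=1}^n\Gamma_{i,n}W_i\|^p$ and
$j=\lfloor t/2\rfloor$. By \eqref{e:sol}, \eqref{e:term} and Minkowski's
inequality, $u_n\le K\widehat V$ and, for fixed $x$ and $\gamma$,
\[
(\E_x\|X_t\|^p)^{1/p}=(P^ju_{t-j}(x))^{1/p}+O(r^{t-j}),\qquad
(\E_\pi\|X_0^\alpha\|^p)^{1/p}=\pi(u_{t-j})^{1/p}+O(r^{t-j}).
\]
Finally, $P^ju_{t-j}(x)-\pi(u_{t-j})$ is geometrically small by
\eqref{e:erg} for $\widehat V$.
\end{proof}

\subsection{Necessity of the drift condition}

The hypothesis $D(p,L)$ cannot be weakened. No drift condition is assumed
in the next result, and statement (b) asks only for boundedness, at a single
gain.

\begin{theorem}\label{t:conv}
Let $p>1$, and let $L\ge1$ satisfy $\pi(L)<\infty$. The following are
equivalent.
\begin{description}
\item[(a)] Condition $D(p,L)$ holds for the chain restricted to an
absorbing set of full $\pi$-measure.
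\item[(b)] There is a measurable $V_0:\state\to[1,\infty]$, finite
$\pi$-a.e., with the following property. For every $m$ with $\|m\|\le L$
and $\lmin>0$, there are $\alpha>0$ and $K<\infty$ such that
$\sup_n\E_x\|\Gamma_n\|^p\le KV_0(x)$ for all $x$.
\end{description}
The equivalence remains true if (b) is required only for scalar $m$.
\end{theorem}

\begin{proof}
Theorem~\ref{t:main} shows that (a) implies (b), with $V_0=V$ on the
absorbing set and $V_0=\infty$ elsewhere.

Assume (b) for scalar $m$. The space $\state$ is an increasing union of
small sets \cite[Proposition~5.5.5 and Theorem~5.5.7]{MT}. Intersecting
these with sublevel sets of $V_0+L$, we find a small set $C$ on which $V_0$
and $L$ are bounded and for which $\pi(L\ind_{C^c})<\pi(C)$. Apply (b) to
\[
m=\ind_C-L\ind_{C^c},
\]
a choice modelled on \cite[Example~1]{dmnsw}. Let
$\tau=\min\{t\ge1:\Phi_t\in C\}$. On $\{\tau>n\}$ we have
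$\Gamma_n=\prod_{t\le n}(1+\alpha L_t)$. Put $\eps=\alpha/2$ and
$r=(1+\eps)/(1+\alpha)<1$. Since $L\ge1$, we have
$1+\eps L\le r(1+\alpha L)$, and therefore
\[
V(x):=\sum_{n\ge0}\E_x\Bigl[\prod_{t=1}^n(1+\eps L_t)^p;\ \tau>n\Bigr]
\le\frac{KV_0(x)}{1-r^p}.
\]
In particular $b:=\sup_CL^pV<\infty$. The Markov property gives
$V=1+P\bigl(\ind_{C^c}(1+\eps L)^pV\bigr)$, so that
\[
PV\le(1+\eps)^{-p}V+bP\ind_C,\qquad P(L^pV)\le\eps^{-p}V+b .
\]
The set $\{V<\infty\}$ is thus absorbing and of full measure, and
\eqref{e:V4alt} and \eqref{e:D} hold on it.
\end{proof}

Condition \eqref{e:D} forces
$P(x,\{y\})P(y,\{x\})L(x)^pL(y)^p\le b^2$. It therefore fails for
unbounded $L$ in the M/M/1 queue of \cite{bcdkm} and, taking $y=x$, in the
refresh chain of \cite{liwu}.

\subsection{Higher-order statistics}

In this subsection (V4) holds and $\ell:=\sup\|m\|<\infty$, as in
\cite{hkm}. Then $\xi(\alpha,p)$ is defined for all $p>0$. Let
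$S_n=M_1+\dots+M_n$ and $\ip{\Theta}{A}=\operatorname{trace}(\Theta^TA)$,
and define
\[
\Lambda(\Theta):=\lim_n\frac1n\log\sup_x
\frac{\E_x[e^{\ip{\Theta}{S_n}}V(\Phi_n)]}{V(x)},\qquad
J(A):=\sup_\Theta\{\ip{\Theta}{A}-\Lambda(\Theta)\}.
\]
Thus $e^{\Lambda(\Theta)}$ is the spectral radius on $L_\infty^V$ of the
operator $P_\Theta g=P(e^{\ip{\Theta}{m}}g)$. The function $\Lambda$ is
finite and convex, with $\Lambda(0)=0$ and
$\Lambda(\Theta)\le\sup_x\ip{\Theta}{m(x)}$. Consequently $J\ge0$, and
$J=\infty$ outside the closed convex hull $\mathcal K$ of the range of $m$.

A \emph{control} $u$ is a finite list $(A_1,t_1),\dots,(A_d,t_d)$ with
$J(A_i)<\infty$ and $t_i>0$. Its duration, cost and transition matrix are
\[
T_u=\sum_it_i,\qquad J_u=\sum_it_iJ(A_i),\qquad
\Psi_u=e^{-t_dA_d}\cdots e^{-t_1A_1}.
\]
With the convention $\inf\emptyset=\infty$, set
\begin{equation}\label{e:kappa}
H(s):=\sup_u\frac{s\log\rho(\Psi_u)-J_u}{T_u},\qquad
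\kappa:=\inf\Bigl\{\frac{J_u}{\log\rho(\Psi_u)}:\rho(\Psi_u)>1\Bigr\}.
\end{equation}
So $\kappa$ is the least large deviations cost per unit of logarithmic
growth.

The lower bounds use the following condition: for some $n_0\ge1$ and some
$g\ge0$ with $\pi(gV)<\infty$,
\begin{equation}\tag{AC}
P^{n_0}(x,dy)\le V(x)g(y)\,\pi(dy),\qquad x\in\state .
\end{equation}
It holds for independent samples, for sliding windows of independent
samples, for irreducible finite chains, and for the Gaussian models of
Section~\ref{s:ex}.

\begin{theorem}\label{t:range}
Suppose that {\rm(V4)} holds, that $m$ is bounded, and that $\lmin>0$. Then
$\kappa\in(0,\infty]$, and $H$ is negative on $(0,\kappa)$ and positive on
$(\kappa,\infty)$. Moreover:
\begin{description}
\item[(i)] For each $s>0$,
$\limsup_{\alpha\downarrow0}\log\xi(\alpha,s/\alpha)\le H(s)$. If
$s<\kappa$ and $\alpha$ is sufficiently small, then $\xi(\alpha,p)<1$ for
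all $p\in(0,s/\alpha]$.
\item[(ii)] Under {\rm(AC)}, for each $s>0$,
\[
\lim_{\alpha\downarrow0}\log\xi(\alpha,s/\alpha)=H(s).
\]
If $s>\kappa$ and $\alpha$ is sufficiently small, then
$\E_x\|\Gamma_t\|^p\to\infty$ for all $p\ge s/\alpha$ and all $x$. In that
case, whatever the disturbance, $\E_x\|X_t\|^p$ is unbounded for every
$\gamma$ outside a proper affine subspace. The largest interval
$(0,\alpha^*_p)$ contained in $O_p$ satisfies $p\,\alpha_p^*\to\kappa$ as
$p\to\infty$.
\item[(iii)] Under {\rm(AC)}, let $\{W_t\}$ be i.i.d.\ and independent of
$\Phi$, with all moments finite and a non-singular covariance. Then
\[
\lim_{\alpha\downarrow0}\ \alpha\cdot
\sup\{p:\E_\pi\|X_0^\alpha\|^p<\infty\}=\kappa .
\]
\end{description}
\end{theorem}

Large deviations from the ODE over a finite horizon are classical
\cite{fre,dupkus}. Here the horizon tends to infinity before the gain tends
to zero. The limit $p\to\infty$ for a fixed law of i.i.d.\ matrices is also
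known. It gives the joint spectral radius of the support, with no cost term
\cite{ogumar}.

The proof rests on three lemmas. The first applies the norm construction of
Rota and Strang \cite{rotstr} to the penalized system. It uses the theorem
of Berger and Wang \cite{berwan}: if $\Sigma$ is a bounded set of matrices
and $\Sigma^n$ is the set of products of $n$ of its elements, then
\[
\lim_n\sup_{B\in\Sigma^n}\|B\|^{1/n}
=\limsup_n\sup_{B\in\Sigma^n}\rho(B)^{1/n}.
\]

\begin{lemma}\label{t:norm}
If $s>0$ and $h>H(s)$, there is a norm on $\R^k$ whose operator norm
satisfies $|e^{-tA}|^s\le e^{t(h+J(A))}$ for all $t>0$ and all $A$ with
$J(A)<\infty$.
\end{lemma}

\begin{proof}
The matrices $\widehat\Psi_u=e^{-(J_u+hT_u)/s}\Psi_u$ form a semigroup
under concatenation of controls. The set
$\Sigma=\{\widehat\Psi_u:T_u=1\}$ is bounded, and
$\rho(B)\le e^{-n(h-H(s))/s}$ for $B\in\Sigma^n$. By the Berger--Wang
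theorem, $\bigcup_n\Sigma^n$ is bounded. Every control splits into controls
of duration one and at most one shorter control, so the whole semigroup is
bounded. In the norm $|z|=\max\{\|z\|,\sup_u\|\widehat\Psi_uz\|\}$ we have
$|\widehat\Psi_u|\le1$ for every $u$. Take $u=(A,t)$.
\end{proof}

The second lemma is the usual invariant cone argument.

\begin{lemma}\label{t:cone}
If $0<r<\rho(\Psi)$, there are $\eps,c>0$ such that any product of $j$
matrices, each within $\eps$ of $\Psi$, has norm at least $cr^j$.
\end{lemma}

\begin{proof}
Write $\R^k=E_1\oplus E_2$, where the invariant subspaces $E_1$ and $E_2$
correspond to the eigenvalues of modulus $\rho(\Psi)$ and to the remaining
ones. Choose norms with $|\Psi z_1|\ge r_1|z_1|$ on $E_1$ and
$|\Psi z_2|\le r_2|z_2|$ on $E_2$, where $r_1>\max(r,r_2)$. Put
$|z_1+z_2|=\max(|z_1|,|z_2|)$. If $|B-\Psi|\le\eps$ and $|z_2|\le|z_1|$,
the first component of $B(z_1+z_2)$ has norm at least $(r_1-\eps)|z_1|$,
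and the second has norm at most $(r_2+\eps)|z_1|$. For small $\eps$, then,
$B$ preserves the cone $\{|z_2|\le|z_1|\}$ and expands its vectors by a
factor of at least $r$.
\end{proof}

The third is a large deviations lower bound of a standard kind. We prove it
because we need it with the rate function defined by the spectral radius on
$L_\infty^V$. The proof combines subadditivity \cite{bahzab} with the
twisted kernel of \cite{neynum,konmey}.

\begin{lemma}\label{t:ld}
Assume {\rm(AC)}. If $J(A)<\infty$ and $\delta>0$, then for all large $n$,
\[
q_n(A,\delta):=\inf_{x\in C}\Prob_x\{\|S_n/n-A\|<\delta,\ \Phi_n\in C\}
\ge e^{-n(J(A)+\delta)} .
\]
\end{lemma}

\begin{proof}
Let
$\widetilde J(A)=\sup_{\delta>0}\limsup_n\{-n^{-1}\log q_n(A,\delta)\}$.
This function is non-negative and lower semicontinuous. It is convex
because, by the Markov property, for $\theta\in(0,1)$ and large $n$,
\[
q_n(\theta A+(1-\theta)A',2\delta)\ge
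q_{\lfloor\theta n\rfloor}(A,\delta)\,q_{n-\lfloor\theta n\rfloor}(A',\delta).
\]
We must show that $\widetilde J\le J$. By convex duality it is enough to
find, for each $\Theta$, a matrix $\check A$ with
\begin{equation}\label{e:dual}
\widetilde J(\check A)\le\ip{\Theta}{\check A}-\Lambda(\Theta).
\end{equation}

Fix $\Theta$, and put $Q=P_\Theta$ and $r=e^{\Lambda(\Theta)}$. By (AC),
\begin{equation}\label{e:dom}
Q^{n_0}(x,dy)\le KV(x)g(y)\pi(dy).
\end{equation}
We claim that $Q^{2n_0}$ is compact on $L_\infty^V$. Let $\mu$ be the
finite measure $gV\pi$, and suppose $|f_j|\le V$. Along a subsequence,
$f_j/V$ converges weakly in $L_2(\mu)$ to some $f/V$ with $|f|\le V$. By
\eqref{e:dom}, $Q^{n_0}(f_j-f)/V\to0$ pointwise and boundedly, hence in
$L_1(\mu)$. A second use of \eqref{e:dom} gives
$\|Q^{2n_0}(f_j-f)\|_V\to0$, which proves the claim.

By the Krein--Rutman theorem \cite[Appendix, \S2]{sch}, if a positive
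operator on a Banach lattice has a compact power and spectral radius $r>0$,
then both it and its adjoint have a positive eigenvector for $r$. So there
are a non-zero $v\ge0$ in $L_\infty^V$ and a non-zero positive functional
$\eta$ with $Qv=rv$ and $\eta Q=r\eta$. By \eqref{e:dom} we have
$|\eta(f)|\le K\pi(g|f|)$, so $\eta$ is a measure with $\eta\ll\pi$. Also
by \eqref{e:dom}, $\pi(v)>0$, and irreducibility then gives $v>0$
everywhere.

The Markov kernel $\check P(x,dy)=Q(x,dy)v(y)/(rv(x))$ has the same null
sets as $P(x,\cdot)$, so it is $\pi$-irreducible and aperiodic. Its
invariant probability $\check\pi\propto v\eta$ is equivalent to $\pi$. Put
$\check A=\check\pi(m)$, and choose $C'\subset C$ with $\pi(C')>0$ on which
$v$ is bounded. By the ergodic theorems for positive recurrent aperiodic
chains \cite[Chapters~13 and~17]{MT}, the event
$E_n=\{\|S_n/n-\check A\|<\delta,\ \Phi_n\in C'\}$ satisfies
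$\check\Prob_y(E_n)\to\check\pi(C')>0$ for $\pi$-a.e.\ $y$. Furthermore,
\[
\Prob_y(E_n)=r^nv(y)\,
\check\E_y\bigl[e^{-\ip{\Theta}{S_n}}v(\Phi_n)^{-1};E_n\bigr]
\ge c\,v(y)\check\Prob_y(E_n)\,
e^{-n(\ip{\Theta}{\check A}-\Lambda(\Theta)+K\delta)},
\]
with $K$ independent of $\delta$. Since $m$ is bounded, the minorization in
(V4) gives $q_{n+t_0}(\check A,2\delta)\ge\int\Prob_y(E_n)\,\nu(dy)$ for
large $n$. We have $\nu\ll\pi$, because $\pi\ge\pi(C)\nu$. Applying Fatou's
lemma and letting $\delta\downarrow0$ proves \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
\emph{The sign of $H$.} The map $\Theta\mapsto P_\Theta$ is analytic in
operator norm. By \eqref{e:erg}, $1$ is a simple eigenvalue of $P$ and the
rest of the spectrum lies in a smaller disc. Perturbation theory
\cite{kato,konmey} gives
$\Lambda(\Theta)=\ip{\Theta}{\barM}+O(\|\Theta\|^2)$ near zero. Hence
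$J(\barM)=0$, and taking $\Theta$ to be a small multiple of $A-\barM$ shows
that $J(A)\ge c\|A-\barM\|^2$ on $\mathcal K$.

Fix $\lambda\in(0,\lmin)$ and a norm in which
$|e^{-t\barM}|\le e^{-\lambda t}$. Then
$|e^{-tA}|\le\exp\{t(-\lambda+K\|A-\barM\|)\}$, and so
\[
-s\lmin\le H(s)\le\sup_{y\ge0}\{-s\lambda+sKy-cy^2\}=-s\lambda+O(s^2).
\]
Thus $H(s)<0$ for small $s>0$. By \eqref{e:kappa}, $H$ is convex, and
$H(s)>0$ if and only if $s>\kappa$. It follows that $\kappa>0$ and that
$H<0$ on $(0,\kappa)$.

Both (i) and (ii) use an estimate for a single block. Expanding the product
and the exponential to first order shows that, for $A\in\mathcal K$ and
$\alpha n\le\delta\le1$,
\begin{equation}\label{e:one}
\|S_n/n-A\|\le\delta\quad\Longrightarrow\quad
\|\Gamma_n-e^{-\alpha nA}\|\le K\alpha n\delta .
\end{equation}

\emph{Proof of (i).} Fix $h>H(s)$, take the norm of Lemma~\ref{t:norm}, and
let $p=s/\alpha$. Note that $|e^{-\alpha nA}|\ge e^{-\ell}$ in
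\eqref{e:one}. So there is $K_0$, depending only on the norm and on $\ell$,
such that for $\alpha n\le\delta\le 1$,
\begin{equation}\label{e:two}
|\Gamma_n|^p\le e^{K_0sn}\ \text{ always},\qquad
|\Gamma_n|^p\le e^{n(h+J(A)+K_0s\delta)}\ \text{ if }\|S_n/n-A\|\le\delta .
\end{equation}
Let $R=K_0s+|h|$ and fix $\delta\in(0,1)$. For each $A\in\mathcal K$ choose
$\Theta$ with $\ip{\Theta}{A}-\Lambda(\Theta)>\min(J(A),R)-\delta$. By
Chernoff's bound there is an open ball $B_A$ about $A$, of radius at most
$\delta$, such that for all large $n$ and all $x$,
\[
\E_x[V(\Phi_n);\,S_n/n\in B_A]\le e^{-n(\min(J(A),R)-\delta)}V(x).
\]
Cover $\mathcal K$ by finitely many of these balls. Fix $n$ so large that
the bound holds for each of them and their number is at most $e^{n\delta}$.
On balls with $J(A)\le R$ use the second bound in \eqref{e:two}, and on the
others use the first. For $\alpha\le\delta/n$ this gives
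\[
\E_x\bigl[|\Gamma_n|^pV(\Phi_n)\bigr]\le e^{n(h+(K_0s+2)\delta)}V(x).
\]
By submultiplicativity and equivalence of norms,
$\log\xi(\alpha,s/\alpha)\le h+(K_0s+2)\delta$. Let $\alpha\downarrow0$,
then $\delta\downarrow0$, then $h\downarrow H(s)$. The second assertion
follows because H\"older's inequality gives
$\xi(\alpha,\theta p)\le\xi(\alpha,p)^\theta$ for $0<\theta\le1$.

\emph{Proof of (ii).} Fix a control $u$, a number $0<r<\rho(\Psi_u)$, and a
small $\delta>0$. Fix $n$ so that Lemma~\ref{t:ld} applies to each of
$A_1,\dots,A_d$. For $\alpha\le\min(\delta/n,1/(2\ell))$, set
$n_i=\lfloor t_i/(\alpha n)\rfloor$ and $n_*=n\sum_in_i$. Then
$\alpha n_*\to T_u$ as $\alpha\downarrow0$.

Divide $\{1,\dots,n_*\}$ into blocks of length $n$. Assign $A_1$ to the
first $n_1$ blocks, $A_2$ to the next $n_2$, and so on. Let $E$ be the
event that every block ends in $C$ and that the average of $M_t$ over every
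block is within $\delta$ of the assigned matrix. Then
\[
\Prob_x(E)\ge e^{-(J_u+\delta T_u)/\alpha},\qquad x\in C .
\]
There are at most $T_u/(\alpha n)$ blocks. Each block product, and each
$e^{-\alpha nA_i}$, has norm at most $e^{\alpha n\ell}$. By \eqref{e:one},
a telescoping sum, and the bound $|t_i-\alpha nn_i|\le\delta$, we have
$\|\Gamma_{n_*}-\Psi_u\|\le K_u\delta$ on $E$, where $K_u$ depends only on
$u$ and $\ell$. For small $\delta$ Lemma~\ref{t:cone} applies. Requiring
$E$ to occur in $j$ successive periods gives
\[
\E_x\|\Gamma_{jn_*}\|^p\ge c^pr^{jp}e^{-j(J_u+\delta T_u)/\alpha},
\qquad x\in C,\ j\ge1 .
\]
Every factor $I-\alpha M_t$ has an inverse of norm at most $2$, and $C$ is
reached with positive probability from every state. Hence, for every $x$
and for $p=s/\alpha$,
\[
\log\xi(\alpha,p)\ \ge\ \liminf_{t\to\infty}\frac1t\log\E_x\|\Gamma_t\|^p
\ \ge\ \frac{s\log r-J_u-\delta T_u}{\alpha n_*}.
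\]
The limit of the right side as $\alpha\downarrow0$ can be made arbitrarily
close to $H(s)$ by the choice of $u$, $r$ and $\delta$. Together with (i),
this proves the stated limit and shows that $p\,\alpha^*_p\to\kappa$. For
$s>\kappa$ it also proves divergence at $p=s/\alpha$, and Jensen's
inequality extends this to larger $p$. The initial conditions with bounded
$p$th moment form an affine set, possibly empty. This set is not all of
$\R^k$, because $X_t(\gamma)-X_t(0)=\Gamma_t\gamma$.

\emph{Proof of (iii).} Appending $W_t$ to the state changes neither $V$ nor
$\xi$. If $s<\kappa$ and $\alpha$ is small, then (i) and
Theorem~\ref{t:main}(iii) show that the moment of order $s/\alpha$ is
finite. Now let $s>\kappa$ and $p=s/\alpha\ge2$. Since the covariance is
non-singular, $\E\|a+BW_1\|^p\ge c\|B\|^p$ for every vector $a$ and matrix
$B$, where $c$ depends on $p$. Conditioning on $\Phi$ and on all
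disturbances except $W_{-t}$ gives
$\E_\pi\|X_0^\alpha\|^p\ge c\,\E_\pi\|\Gamma_t\|^p$ for every $t$. For
small $\alpha$ the right side diverges, by (ii) and Fatou's lemma.
\end{proof}

Condition (AC) cannot simply be omitted. Let state $0$ be absorbing with
$m(0)=1$, and let state $1$ have $P(1,1)=P(1,0)=\frac12$ and $m(1)=-1$.
Then $\kappa=\log2$, yet $\Gamma_t=(1-\alpha)^t$ from state $0$.

For symmetric coefficients the control problem has a closed-form solution.

\begin{proposition}\label{t:sym}
For $s>0$ we have $H(s)\le\max_{\|z\|=1}\Lambda(-szz^T)$, with equality if
$m(x)$ is symmetric for every $x$.
\end{proposition}

\begin{proof}
Let $\omega(A)=\max_{\|z\|=1}(-z^TAz)$. By duality,
$\sup_A\{s\,\omega(A)-J(A)\}=\max_{\|z\|=1}\Lambda(-szz^T)$. The inequality
follows from $\|e^{-tA}\|\le e^{t\omega(A)}$. If $m$ is symmetric then so
is every $A\in\mathcal K$. In that case $\log\rho(e^{-A})=\omega(A)$, and
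controls with $d=1$ give equality.
\end{proof}

\subsection{Illustrative examples}\label{s:ex}

\paragraph{Gaussian state space models.}
Let $\Phi_{t+1}=B\Phi_t+\zeta_{t+1}$, where $\rho(B)<1$ and the $\zeta_t$
are i.i.d., centered, non-degenerate Gaussian vectors. Take a Euclidean
norm with $|B|<1$. Then $|Bx+\zeta|^2\le\theta|x|^2+K|\zeta|^2$ for some
$\theta<1$. For small $\eps$, (DV3) therefore holds with $U=\eps|x|^2$,
$F=1+c|x|^2$, and $C$ a large ball. By Proposition~\ref{t:dv3}, $D(p,L)$
holds for every $p$ whenever
\[
\log L(x)=o(|x|^2).
\]
This covers LMS and TD learning with polynomial features of any degree. For
this model the hypotheses of \cite{dmnsw,lkm} require $L(x)=o(|x|^2)$,
which excludes even linear features.

The density of $P^n(x,\cdot)$ is at most
$Ke^{-c|y-B^nx|^2}\le Ke^{c|B^nx|^2-c|y|^2/2}$, uniformly in $n\ge1$. So
(AC) also holds, with $V=e^U$, if $\eps$ is small and $n_0$ is large.

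\paragraph{Time-varying controls are needed.}
Let the angles $\theta_t$ be i.i.d.\ and uniform on $[0,2\pi)$, let
$0<\lambda<1$, and take
\[
M_t=\lambda I+\begin{pmatrix}0&-1\\1&0\end{pmatrix}
+\begin{pmatrix}\cos\theta_t&\sin\theta_t\\ \sin\theta_t&-\cos\theta_t\end{pmatrix}.
\]
Every matrix in $\mathcal K$ has eigenvalues $\lambda\pm i\sqrt{1-r^2}$ for
some $r\in[0,1]$, so every constant control is stable. The law of $M_t$ is
invariant under conjugation by rotations. Hence, with $V\equiv1$, we have
$\xi(\alpha,p)=\E\|(I-\alpha M_1)z\|^p$ for any unit vector $z$.
Theorem~\ref{t:range}(ii) gives
$H(s)=-\lambda s+\log\E e^{-s\cos\theta_1}$. Thus $\kappa$ is finite. It is
the positive root of $I_0(\kappa)=e^{\lambda\kappa}$, where $I_0$ is the
modified Bessel function.

\paragraph{TD learning with and without resampling.}
Let $\{Y_t\}$ be an irreducible, aperiodic finite chain, let the features
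$\phi(y)$ span $\R^k$, and let $0<\chi<1$. Put
$m(y,y')=\phi(y)(\phi(y)-\chi\phi(y'))^T$. Under the stationary law of a
transition we have $\lmin>0$ \cite{tsivan}.

Suppose first that the transitions are read along one trajectory, so that
$\Phi_t=(Y_{t-1},Y_t)$. With $v_t=z^T\phi(Y_t)$,
\[
z^TS_nz=\sum_{t=1}^nv_{t-1}(v_{t-1}-\chi v_t)
\ge(1-\chi)\sum_{t=1}^nv_{t-1}^2-\tfrac{\chi}{2}v_n^2 .
\]
This is bounded below, so $\Lambda(-szz^T)\le0$ for all $s>0$.
Proposition~\ref{t:sym} gives $\kappa=\infty$.

Suppose instead that the transitions are drawn independently from their
stationary law. Assume that one of them, $(y,y')$, has probability $q>0$
and satisfies $a:=\phi(y)^T(\chi\phi(y')-\phi(y))>0$. Then $m(y,y')$ has
the eigenvalue $-a$, and $J(m(y,y'))\le\log(1/q)$. Hence
$\kappa\le a^{-1}\log(1/q)<\infty$. The two schemes share the same ODE, but
for small gains the one with dependent data is stable in more moments.

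\section{Nonlinear models}

Consider now the recursion
\begin{equation}\label{e:nonlin}
X_t=X_{t-1}-\alpha f(X_{t-1},\Phi_t),\qquad X_0=\gamma ,
\end{equation}
with mean field $\barf(z)=\int f(z,x)\,\pi(dx)$. We place the equilibrium
at the origin and use the following conditions.
\begin{description}
\item[(N1)] $\|f(z,x)-f(z',x)\|\le L(x)\|z-z'\|$ and $\|f(0,x)\|\le L(x)$
for all $z,z',x$.
\item[(N2)] For some $\lambda>0$, all solutions of
$\frac{d}{dt}z_t=-\barf(z_t)$ satisfy $\|z_t\|\le Ke^{-\lambda t}\|z_0\|$.
\item[(N3)] For each $x$, the function $f(\cdot,x)$ is continuously
differentiable.
\end{description}
Moment bounds and geometric coupling for \eqref{e:nonlin} are obtained in
\cite{lkm} under (DV3) with $L=o(F)$, and under stability assumptions that
imply (N2). The next theorem needs only $D(p,L)$. By Theorem~\ref{t:conv},
this condition is already necessary for linear $f$.

\begin{theorem}\label{t:nonlin}
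Assume $D(p,L)$ with $p>1$, together with {\rm(N1)} and {\rm(N2)}, and let
$\sigma=\min(\frac12,1-\frac1p)$. There are $\alpha_0,c>0$ and $K<\infty$
such that the following hold for $0<\alpha\le\alpha_0$ and all initial
conditions.
\begin{description}
\item[(i)] $\N_t(X_t)\le K(e^{-c\alpha t}\|\gamma\|+\alpha^\sigma)$, and
$\limsup_t\E_x\|X_t\|^p\le K\alpha^{p\sigma}$. For $p\ge2$ the last bound
is $K\alpha^{p/2}$.
\item[(ii)] If {\rm(N3)} also holds, then
\[
\N_t\bigl(X_t(\gamma)-X_t(\gamma')\bigr)
\le Ke^{-c\alpha t}(1+\|\gamma\|+\|\gamma'\|).
\]
When $\Phi$ is stationary, \eqref{e:nonlin} has a stationary solution
$X^\alpha$, and $\E_\pi\|X_t-X^\alpha_t\|^p\to0$ at a geometric rate.
\end{description}
\end{theorem}

\begin{proof}
(i) Let $y_t=y_{t-1}-\alpha\barf(y_{t-1})$ with $y_0=\gamma$. Then
\[
X_n-y_n=-\alpha\sum_{t=1}^n[f(y_{t-1},\Phi_t)-\barf(y_{t-1})]
-\alpha\sum_{t=1}^n[f(X_{t-1},\Phi_t)-f(y_{t-1},\Phi_t)].
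\]
Lemma~\ref{t:approx}, the error bound for Euler's scheme, and (N2) give
\begin{equation}\label{e:nl}
\N_n(X_n)\le Ke^{-\lambda\alpha n}\|\gamma\|+K_T\alpha^\sigma(1+\|\gamma\|),
\qquad\alpha n\le T+1 .
\end{equation}
Choose $T$ with $Ke^{-\lambda T}\le\frac14$, and then $\alpha_0\le1$ with
$K_T\alpha_0^\sigma\le\frac14$. Let $n=\lceil T/\alpha\rceil$. The Markov
property and Minkowski's inequality give
\[
\N_{t+n}(X_{t+n})\le\tfrac12\N_t(X_t)+K\alpha^\sigma\N_t(1),\qquad t\ge0 .
\]
Iterate this, using \eqref{e:nl} for the first $n$ steps. The first bound
follows from $\N_t(1)\le K$, and the second from
$V(x)\N_t(1)^p\to\pi(V)$.

(ii) Let $X'_t=X_t(\gamma')$, $\Delta_t=X_t-X'_t$ and
$R_t=\|X_t\|+\|X'_t\|$. Take a new horizon $T$, to be chosen below, and let
$n=\lceil T/\alpha\rceil$. The constants $K$, $K_1$ and $c$ will not depend
on $T$, and we may assume $c\le\lambda$. We have
$\Delta_t=(I-\alpha A_t)\Delta_{t-1}$, where
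$A_t=\int_0^1\nabla f(X'_{t-1}+v\Delta_{t-1},\Phi_t)\,dv$ satisfies
$\|A_t\|\le L_t$. By Lemma~\ref{t:approx}(ii) and part (i),
\begin{equation}\label{e:crude}
\max_{t\le n}\N_t(\Delta_t)\le Ke^{K_1T}\|\Delta_0\|,\qquad
\N_t(R_t)\le K(e^{-c\alpha t}R_0+\alpha^\sigma).
\end{equation}

We first improve the bound on $\Delta_n$ near the origin. Let
$m(x)=\nabla f(0,x)$, so that $\barM=\nabla\barf(0)$. Differentiating the
flow in (N2) at the origin gives $\|e^{-t\barM}\|\le Ke^{-\lambda t}$. Put
$\omega_\delta(x)=\sup_{\|z\|\le\delta}\|\nabla f(z,x)-m(x)\|$, which is at
most $2L(x)$. Then
\[
\|A_t-M_t\|\le\omega_\delta(\Phi_t)+2L_tR_{t-1}/\delta .
\]
Applying \eqref{e:erg} to $P(\omega_\delta^pV)\le2^pbV$ gives
$\N_t(\omega_\delta(\Phi_t))^p\le\pi(\omega_\delta^pV)+K\varrho^t$. With
$G_t=(I-\alpha\barM)^t$, the error $e_j=\Delta_j-G_j\Delta_0$ satisfies
\[
e_j=-\alpha\sum_{t=1}^j\bigl[(M_t-\barM)+(A_t-M_t)\bigr]G_{t-1}\Delta_0
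-\alpha\sum_{t=1}^jA_te_{t-1}.
\]
Lemma~\ref{t:approx}, \eqref{e:N} and \eqref{e:crude} now yield
\[
\N_n(\Delta_n)\le\Bigl[Ke^{-\lambda T}+K_T\Bigl(\alpha^\sigma
+\pi(\omega_\delta^pV)^{1/p}+\frac{R_0+\alpha^\sigma}{\delta}\Bigr)\Bigr]
\|\Delta_0\|.
\]
By dominated convergence, $\pi(\omega_\delta^pV)\to0$ as
$\delta\downarrow0$. So for each $T$ there is $R_*>0$ such that, for all
small $\alpha$,
\begin{equation}\label{e:local}
R_0\le R_*\quad\Longrightarrow\quad\N_n(\Delta_n)\le Ke^{-cT}\|\Delta_0\|.
\end{equation}

We combine \eqref{e:crude} and \eqref{e:local} through a weighted distance,
a device taken from the weak Harris theorem of \cite{hms}. Fix
$\theta\in(0,1)$ with $\theta K_1\le(1-\theta)c/2$. Let $r=R_*e^{-cT}$ and
\[
D_t=\|\Delta_t\|^\theta(r+R_t)^{1-\theta}.
\]
If $\alpha^\sigma\le r$, then H\"older's inequality and \eqref{e:crude}
give
\[
\N_n(D_n)\le K\,\N_n(\Delta_n)^\theta\,(r+e^{-cT}R_0)^{1-\theta}.
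\]
When $R_0\le R_*$, the right side is at most $Ke^{-\theta cT}D_0$ by
\eqref{e:local}. When $R_0>R_*$ we have $r\le e^{-cT}R_0$, and by
\eqref{e:crude} the right side is at most $Ke^{-(1-\theta)cT/2}D_0$. Choose
$T$ so that both factors are at most $\frac12$, and reduce $\alpha_0$
accordingly. The Markov property gives $\N_{jn}(D_{jn})\le2^{-j}D_0$. Since
$\|\Delta_t\|\le D_t\le r+R_t$, and \eqref{e:crude} covers the intermediate
times, the stated bound follows with new constants.

Finally we use backward coupling, as in \cite{hkm}. For the two-sided
stationary chain, let $X^{(j)}$ be the solution started from zero at time
$-j$. Apply the bound just proved at time $-j$, where
$\|X^{(j+1)}_{-j}\|\le L_{-j}$. This gives
\[
\E_\pi\bigl[\|X^{(j+1)}_t-X^{(j)}_t\|^pV(\Phi_t)\bigr]
\le Ke^{-pc\alpha(t+j)}\pi(L^pV).
\]
Hence $X_t^{(j)}$ converges almost surely to a stationary solution
$X^\alpha_t$ with $\E_\pi[\|X^\alpha_0\|^pV(\Phi_0)]<\infty$. The same
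bound, applied at time $0$ with $\gamma'=X_0^\alpha$, completes the proof.
\end{proof}

\end{document}
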